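\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{teoi}{Theorem}
\renewcommand{\theteoi}{\Alph{teoi}}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A short proof of the complexity bounds\\ for Seifert fibre spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cattabriga, Matveev, Mulazzani and Nasybullov bounded the complexity of every compact Seifert fibre space in terms of its invariants. We give a short, self-contained proof of their bounds in all cases: closed or bordered, orientable or not. In place of spines we construct decompositions into tetrahedra and thickened triangles, using three blocks. The closed case reduces to computing one half-integer, and the bordered case to counting the tetrahedra that have no edge in a certain subcomplex.
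\end{abstract}

\section{Introduction and preliminaries}

Seifert fibre spaces, in the wide sense of \cite{Sc}, are the compact 3-manifolds foliated by circles. Besides the isolated exceptional fibres of \cite{Se}, they may contain whole surfaces of exceptional fibres, which project to reflector circles and reflector arcs in the base.

The complexity $c(M)$ of a 3-manifold was defined by Matveev \cite{M1,M2}. For orientable Seifert fibre spaces, upper bounds that are expected to be mostly sharp were found by Martelli and Petronio \cite{MP} in the closed case and by Fominykh and Wiest \cite{FW} in the bordered case. Cattabriga, Matveev, Mulazzani and Nasybullov \cite{CMMN} extended both results to all Seifert fibre spaces. Their proof builds spines directly. It makes a polyhedron simple by shifting some of its sheets, chooses the shifts so that puncturing a region destroys as many vertices as possible, and revises these choices for $b=1$, $b=-1$, $b>1$ and $b<-1$, where $b$ is the integer Seifert invariant. It uses different blocks in the closed and bordered cases, and takes the skeleta of the solid tori from \cite{FW}.

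The aim of this paper is to prove the same bounds on the dual side, where none of these steps is needed. In Section~\ref{sseifert} we fix the description of the spaces. In Section~\ref{scomplexity} we decompose three blocks into cells and deduce the two results below (see Theorems~\ref{bordered} and~\ref{closed} for the complete statements, which include the closed orientable case). Here $(p_1,q_1),\dots,(p_r,q_r)$ are the types of the isolated exceptional fibres, $t$ is the number of reflector circles, $\chi$ is the Euler characteristic of the base with its boundary circles capped off, and $S(p,q)$ is the sum of the partial quotients of the continued fraction of $p/q$.

\begin{teoi}[\cite{CMMN}]
A Seifert fibre space $M$ with $\partial M\neq\emptyset$ satisfies
$$c(M)\le t+\sum_{j=1}^r\max\{S(p_j,q_j)-3,0\}.$$
\end{teoi}

\begin{teoi}[\cite{CMMN}]
A closed non-orientable Seifert fibre space $M$ other than $\mathbb{RP}^2\times S^1$, in particular a $\mathbb P^2$-irreducible one, satisfies
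$$c(M)\le 6(1-\chi)+6t+\sum_{j=1}^r\big(S(p_j,q_j)+1\big).$$
\end{teoi}

The pieces we use are known. The division into a main block, solid tori and exceptional blocks follows \cite{FW,CMMN}. Lemma~\ref{solid} is the layered solid torus (see \cite{JR}), which is dual to the solid torus and flip blocks of \cite{MP,FW}. The three-tetrahedron prism corresponds to the brick $B_4$ of \cite{MP}. Prisms, twisted $I$-bundles and layered solid tori are standard parts of triangulations of Seifert fibre spaces, in particular in Burton's work \cite{B} and in \emph{Regina} \cite{R}, which also uses prisms along reflector circles; see \cite{J} for bounds up to a constant factor. Mn\"ev \cite{Mn} showed that in a minimally triangulated circle bundle each triangle of the base contributes a freely chosen $\pm\frac12$ to the Euler number, and this is the idea behind Lemma~\ref{main}. Our contribution is the way these pieces are put together: one induction replaces all the choices of shifts, and one form of duality gives both theorems from the same blocks. Apart from elementary PL topology, no outside result is used.

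\medskip

We close this section with the preliminaries on complexity. We work in the PL category and write $I=[0,1]$ and $S^1=\mathbb R/\mathbb Z$. A compact polyhedron $P$ in the interior of a compact connected 3-manifold $M$ is a \emph{spine} if $M\setminus P$ is an open collar of $\partial M$ or, for closed $M$, an open ball. It is \emph{almost simple} if all its links embed in the complete graph $K_4$, and a point whose link is $K_4$ is a \emph{true vertex}. The \emph{complexity} $c(M)$ is the least number of true vertices of an almost simple spine.

Let $\tau=v_0v_1v_2$ be a triangle. A \emph{pillow} is the ball obtained from $\tau\times I$ by shrinking to a point each segment $\{x\}\times I$ with $x\in v_0v_2$ or $x=v_1$. Its faces are two triangles and two bigons. A \emph{cellulation} of $M$ is a decomposition into finitely many tetrahedra and pillows glued along faces. Open cells are embedded, but closed cells may have identifications on their boundary.

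\begin{lem}\label{dual}
Let $L$ be a subcomplex of the 2-skeleton of a cellulation of $M$ that contains all the vertices. Suppose that $L$ collapses to $\partial M$ or, if $M$ is closed, to a point. Then $c(M)$ is at most the number of tetrahedra with no edge in $L$.
\end{lem}

\begin{proof}
Let $P$ be the union of the simplices of the barycentric subdivision that miss $L$. Every simplex of the subdivision is the join of a face in $L$ and a face in $P$, one of them possibly empty. Hence $M\setminus P$ is an open regular neighbourhood of $L$. Collapsing $L$ does not change its regular neighbourhood \cite[Chapter~3]{RS}, so $M\setminus P$ is an open collar or an open ball, and $P$ is a spine.

Since $L$ contains all the vertices, $P$ lies in the dual 2-skeleton. At an interior point of $M$ the link of the dual 2-skeleton is a circle or a theta graph, except at the centre of a tetrahedron. There it is $K_4$, with one edge for each edge of the tetrahedron. So $P$ is almost simple, and its true vertices are the centres of the tetrahedra with no edge in $L$.
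\end{proof}

\section{Seifert fibre spaces}\label{sseifert}

\subsection{Combinatorial description}

We take as M\"obius strip
$$N=(I\times S^1)\big/\big((0,z)\sim(0,z+\tfrac12)\big),\qquad \partial N=\{1\}\times S^1.$$
Every isometry $z\mapsto\pm z+u$ of $\partial N$ extends to $N$ by the same formula. The mapping tori of $z\mapsto z$ and $z\mapsto -z$ on $N$ are $N\times S^1$ and $N\widetilde\times S^1$.

Following \cite{Fi,CMMN}, the symbol
$$M=\big\{b;(\epsilon,g,(t,k));(h_1,\dots,h_{m_+}\mid k_1,\dots,k_{m_-});((p_1,q_1),\dots,(p_r,q_r))\big\}$$
denotes the following manifold. Start with a circle bundle $f\colon M^*\to B^*$, with a section, over a compact connected surface of genus $g$ with boundary. Each fibre then has a coordinate $z\in S^1$, defined up to sign, that vanishes on the section. We write $\phi$ for a fibre and $d_j$ for the section over a boundary circle $c_j$. The boundary circles of $B^*$ are of four kinds.
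\begin{enumerate}
\item[(i)] The circles $c_1,\dots,c_r$ are covered by tori. We fill these with solid tori having meridians $p_jd_j+q_j\phi$, where $0<q_j<p_j$ are coprime.
\item[(ii)] To each fibre over $c_{r+1},\dots,c_{r+t}$ we attach a copy of $N$. This adds $t-k$ copies of $N\times S^1$ and $k$ copies of $N\widetilde\times S^1$.
\item[(iii)] There are $m_++m_-$ \emph{free} circles, each containing $h_i$ or $k_j$ disjoint closed \emph{reflector arcs}. To each fibre over these arcs we attach a copy of $N$. This adds one copy of $N\times I$ for each arc.
\item[(iv)] If there is no free circle, that is, if $M$ is closed, there is one more circle $c_0$. Its torus is filled along $d_0+b\phi$. (For $b=0$ this just extends the bundle and the section over a disc.)
\end{enumerate}
The parameters $\epsilon$, $k$, $m_-$ specify the bundle. The surface $B^*$ is orientable, with $\chi=2-2g$, when $\epsilon\in\{o,o_1,o_2\}$. Otherwise it is non-orientable and $\chi=2-g$. The value $\epsilon=n_1$ denotes the product bundle over a non-orientable surface, and in that case $b\in\{0,1\}$. One has $b=0$ when $t>0$. If $M$ is closed and orientable, the bases $(d_j,\phi)$ are chosen so that they all induce the same orientation on $M^*$, and reversing this orientation if necessary gives $b\ge -r/2$.

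We use the symbol only as a recipe for $M$. The uniqueness of the normalized parameters, also proved in \cite{CMMN}, plays no role.

\subsection{Annuli, flips and prisms}

A \emph{marked annulus of slope} $\sigma\in\mathbb Z+\frac12$ is $I\times S^1$, divided into two triangles by the two arcs $x\mapsto\big(x,(\sigma\pm\frac12)x\big)$. Its two boundary circles are edges, which we call \emph{fibre edges}. Reversing either coordinate changes the sign of $\sigma$. The \emph{shear} $(x,z)\mapsto(x,z+ax)$, with $a\in\mathbb Z$, fixes the fibre edges and adds $a$ to $\sigma$.

Suppose that two distinct triangles in the boundary of a 3-manifold $X$ form a square with diagonal $\ell$. Push the interior of the square into $X$ and give it the other diagonal. This \emph{flip} splits off a tetrahedron, which has $\ell$ and the sides of the square among its edges. What remains is a copy of $X$ whose boundary triangulation has the other diagonal in place of $\ell$.

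Write $v_i$ and $v_i'$ for the bottom and top vertices of the prism $\tau\times I$. The \emph{staircase} is its triangulation by the three tetrahedra
$$v_0v_1v_2v_2',\qquad v_0v_1v_1'v_2',\qquad v_0v_0'v_1'v_2'.$$
The diagonals of the three square faces are $v_0v_1'$, $v_1v_2'$ and $v_0v_2'$.

Finally, the segments from $(1,0)$ to $(0,\pm\frac14)$ form a loop in $N$ that cuts $N$ into a single triangle $\tau$. The side $v_0v_2$ is $\partial N$, and the directed side $v_0v_1$ is identified with $v_1v_2$. We always give $N$ this triangulation. It is invariant under $z\mapsto -z$.

\section{Complexity of Seifert fibre spaces}\label{scomplexity}

\subsection{The blocks}

Each cellulation in this subsection extends the given triangulation of the boundary and has no additional vertices.

\medskip
\noindent\textbf{Main block.} Let $\Delta$ be an oriented $n$-gon, and mark the annuli of $\partial\Delta\times S^1$ over its sides with slopes $\sigma_1,\dots,\sigma_n$. A \emph{main block} is a solid torus with this boundary and with meridian $d+b\phi$, where $d=\partial\Delta\times\{0\}$ and $b\in\mathbb Z$. Its \emph{twist} is
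$$e=\sigma_1+\dots+\sigma_n-b\ \in\ \tfrac n2+\mathbb Z.$$
Shearing one annulus adds the same integer to its slope and to $b$. A homeomorphism between the boundaries of two solid tori extends if it matches the meridians. Hence the block, with its marked annuli, depends only on $n$ and $e$, and we call it $W(n,e)$. Reversing $z$ identifies $W(n,e)$ with $W(n,-e)$.

\begin{lem}\label{main}
For $n\ge2$, the block $W(n,e)$ has a cellulation with
$$3(n-2)+\max\big\{|e|-\tfrac{n-2}2,\,0\big\}$$
tetrahedra, each of which has a fibre edge.
\end{lem}

\begin{proof}
We may assume that $e\ge0$ and that the block is $\Delta\times S^1$, with any slopes we like whose sum is $e$.

Let $n=2$. If $e=0$, the block is the product of a marked annulus with $I$, in which the segments over the two fibre edges are shrunk to points. It consists of two pillows. If $e>0$, flipping an arc of the first annulus lowers $\sigma_1$ by one and splits off a tetrahedron with a fibre edge. So $e$ tetrahedra suffice.

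Let $n\ge3$. Take $\sigma_1=\sigma_2=\frac12$, and cut off from $\Delta$ the triangle $\tau$ whose sides $v_0v_1$ and $v_1v_2$ carry these slopes. The staircase, with top and bottom identified, triangulates $\tau\times S^1$ compatibly with these two markings. Each of its tetrahedra has a fibre edge $v_iv_i'$. It marks the annulus over $v_0v_2$ with slope $\frac12$, so the rest of the block is $W(n-1,e-\frac12)$. Passing from $(n,e)$ to $(n-1,e-\frac12)$ does not change the maximum in the statement. This is clear if $e\ge\frac12$. If $e=0$, then $n\ge4$ and both maxima are zero. Induction on $n$ completes the proof.
\end{proof}

\noindent\textbf{Solid torus block.} Identifying the two ends of a marked annulus of slope $\frac12$ gives a one-vertex triangulation of a torus, with edges $d$, $d+\phi$ and $\phi$. For coprime $0<q<p$, let $V(p,q)$ be the solid torus with this boundary and with meridian $pd+q\phi$.

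\begin{lem}\label{solid}
The block $V(p,q)$ has a cellulation with $S(p,q)-2$ tetrahedra. If $p>2$, one of them has a fibre edge.
\end{lem}

\begin{proof}
Given a one-vertex triangulation of the boundary of a solid torus, call the absolute intersection number of an edge with the meridian its \emph{weight}. The three weights have the form $x,y,x+y$. They determine the meridian, and hence the solid torus with its boundary triangulation. Flipping the heaviest edge replaces $x+y$ by $|x-y|$, so it performs one step of the subtractive Euclidean algorithm on $\{x,y\}$.

This algorithm takes $S(p,q)$ steps to go from $\{p,q\}$ to $\{1,0\}$. Its first step leads to $\{p-q,q\}$ and its last step starts from $\{1,1\}$. The weights of $V(p,q)$ are $q,p-q,p$, so $S(p,q)-2$ flips lead to the weights $1,1,2$. If $p>2$ there is at least one flip, and the first edge flipped is $\phi$.

The solid torus with weights $1,1,2$ is a single pillow with its bigons identified. To see this, take the orientable $I$-bundle over $N$ and shrink the segments over $\partial N$ to points. The result is a solid torus, and the part over $\tau$ is a pillow. The boundary edges are $\partial N$, of weight $2$, and the two lifts of the interior edge of $N$, of weight $1$.
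\end{proof}

\noindent\textbf{Exceptional block.} This is $N\times I$, with the annulus $\partial N\times I$ marked.

\begin{lem}\label{exc}
For every slope of the marking, $N\times I$ has a triangulation with three tetrahedra. Each of them has an edge in $N\times\partial I$, and two of them have a fibre edge.
\end{lem}

\begin{proof}
The staircase on $\tau\times I$ descends to $N\times I$, because the identification of $v_0v_1$ with $v_1v_2$ matches the diagonals $v_0v_1'$ and $v_1v_2'$. The first and last tetrahedra contain the fibre edges $v_0v_2$ and $v_0'v_2'$, and the middle one contains $v_0v_1\subset N\times\{0\}$. This realizes one slope. Every shear extends over $N\times I$ and is the identity on $N\times\partial I$, so all slopes are realized.
\end{proof}

Gluing the two ends by $z\mapsto\pm z$ gives triangulations of $N\times S^1$ and $N\widetilde\times S^1$ with three tetrahedra, again for every slope.

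\subsection{The case with non-empty boundary}

\begin{teo}\label{bordered}
Let $M$ be as in Section~\ref{sseifert}, with $m_++m_->0$. Then
$$c(M)\le t+\sum_{j=1}^r\max\{S(p_j,q_j)-3,0\}.$$
Moreover, $N\times S^1$, $N\widetilde\times S^1$, the solid torus and the solid Klein bottle have complexity zero.
\end{teo}

\begin{proof}
The last four manifolds have as a spine a torus, a Klein bottle, a circle and a circle, respectively.

For the inequality, triangulate $B^*$ so that each of $c_1,\dots,c_{r+t}$ and each reflector arc is a single edge. Mark the annulus over every edge, with slope $\frac12$ in the coordinates $(d_j,\phi)$ over $c_1,\dots,c_r$ and with any slope elsewhere. This divides $M$ into main blocks over the triangles, the blocks $V(p_j,q_j)$, and exceptional blocks. Lemmas~\ref{main}, \ref{solid} and~\ref{exc} give a cellulation of $M$ whose vertices lie on the fibres over the vertices of $B^*$.

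In the 1-skeleton of $B^*$ choose a spanning forest $\Phi$, each of whose trees meets the union of the free circles in exactly one vertex. Put
$$L=\partial M\cup f^{-1}(\Phi).$$
The preimage of each tree is its product with $S^1$, and it meets $\partial M$ in one fibre. So $L$ collapses to $\partial M$. It contains all the vertices, all the fibre edges, and the ends of the blocks $N\times I$ over the reflector arcs.

Now count the tetrahedra with no edge in $L$. There are none in the main blocks and none over the reflector arcs. There is at most one in each of the other $t$ exceptional blocks, and there are at most $\max\{S(p_j,q_j)-3,0\}$ in $V(p_j,q_j)$. Lemma~\ref{dual} gives the result.
\end{proof}

\subsection{The closed case}

\begin{teo}\label{closed}
Let $M$ be as in Section~\ref{sseifert}, closed and with $b\ge -r/2$.
\begin{enumerate}
\item[\textup{(a)}] If $\chi=2$, $t=0$ and $r\le1$, then
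$$c(M)\le\begin{cases}
\max\{b-3,0\}&\text{for } r=0,\\
\max\{b+S(p_1,q_1)-3,0\}&\text{for } r=1,\ b>0,\\
\max\{S(p_1,q_1)-3-\lfloor p_1/q_1\rfloor,0\}&\text{for } r=1,\ b=0.
\end{cases}$$
\item[\textup{(b)}] If $\chi=1$, $\epsilon=n_1$ and $r=t=0$, then $c(M)\le1$ for $b=0$, and $c(M)=0$ for $b=1$.
\item[\textup{(c)}] In every other case, an orientable $M$ satisfies
\begin{equation}\label{or}
c(M)\le\max\{b-1+\chi,0\}+6(1-\chi)+\sum_{j=1}^r\big(S(p_j,q_j)+1\big),
\end{equation}
and a non-orientable $M$ satisfies
\begin{equation}\label{nonor}
c(M)\le6(1-\chi)+6t+\sum_{j=1}^r\big(S(p_j,q_j)+1\big).
\end{equation}
\end{enumerate}
\end{teo}

\begin{proof}
Put $n=2(2-\chi)+r+t$, and suppose first that $n\ge2$.

Choose simple loops in the interior of $B^*$ that meet only at a common base point: the $2-\chi$ standard loops $\alpha_i$, which cut the capped surface open to a disc, and a loop $\gamma_j$ parallel to $c_j$ for each $j=1,\dots,r+t$. They cut $B^*$ into collars of these $c_j$ and an $n$-gon $\Delta$ with the hole $c_0$. Each $\alpha_i$ gives two sides of $\Delta$ and each $\gamma_j$ gives one.

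Mark the annuli over all the loops. Over $\gamma_1,\dots,\gamma_r$ use slope $\frac12$ in the coordinates $(d_j,\phi)$. The other slopes are ours to choose. Then $M$ is divided into the blocks $V(p_j,q_j)$, into $t$ exceptional blocks with their ends glued, and into one main block $W(n,e)$, which is the part over $\Delta$ together with the filling of $c_0$. The resulting cellulation has one vertex, and we take this vertex as $L$ in Lemma~\ref{dual}. Since $3(n-2)=6(1-\chi)+3r+3t$, adding up the tetrahedra gives
\begin{equation}\label{count}
c(M)\le\max\big\{|e|-\tfrac{n-2}2,\,0\big\}+6(1-\chi)+6t+\sum_{j=1}^r\big(S(p_j,q_j)+1\big).
\end{equation}

It remains to find $e$. The two annuli of $\partial W(n,e)$ over $\alpha_i$ are glued by a map that preserves or reverses each of the two coordinates. If the gluing respects the orientation of $W(n,e)$, it reverses exactly one coordinate, and the two slopes cancel in $e$. Otherwise the two slopes are equal.

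\smallskip
\emph{Suppose that $M$ is orientable.} Then $t=0$ and the slopes over every $\alpha_i$ cancel. Orient $\partial\Delta$ parallel to $c_0$. It then runs along each $\gamma_j$ against the direction of $c_j$, so each $\gamma_j$ contributes $-\frac12$. Thus $e=-b-\frac r2\le0$ and
$$|e|-\tfrac{n-2}2=b+\tfrac r2-\big(1-\chi+\tfrac r2\big)=b-1+\chi.$$
So \eqref{count} is \eqref{or}.

\smallskip
\emph{Suppose that $t>0$.} The slope over $\gamma_{r+t}$ is arbitrary and enters $e$ once. So we can make $e=0$ if $n$ is even and $e=\frac12$ if $n$ is odd. The maximum in \eqref{count} vanishes, which proves \eqref{nonor}.

\smallskip
\emph{Suppose that $t=0$ and $M$ is non-orientable.} Cutting $M$ along the annuli over the $\alpha_i$ leaves an orientable manifold, so one of the gluings does not respect the orientation. The corresponding slope $\sigma$ is arbitrary and enters $e$ twice, so we can make $|e|\le1$. If $n\ge3$, then $|e|\le\frac{n-2}2$, because $e\in\frac n2+\mathbb Z$. Again \eqref{nonor} follows. If $n=2$, we are in case (b). There $e=2\sigma-b$ with $2\sigma$ odd, so $|e|=1-b$, and \eqref{count} gives $c(M)\le1-b$.

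\smallskip
We are left with $n\le1$, that is, $\chi=2$ and $r+t\le1$.

If $t=1$, then $M$ is $D^2\times S^1$ with $(x,z)$ and $(x,z+\frac12)$ identified for all $x\in\partial D^2$. As observed in \cite{CMMN}, the image of $(\partial D^2\times S^1)\cup(D^2\times\{0\})$ is a spine without true vertices. So $c(M)=0$, as \eqref{nonor} requires.

If $t=0$, we are in case (a). Let $(p,q)=(p_1,q_1)$ if $r=1$ and $(p,q)=(1,0)$ if $r=0$. Then $M$ is a union of two solid tori with meridians $pd+q\phi$ and $-d+b\phi$, so it is the lens space $L(bp+q,p)$. We recover the bound of \cite{M2} for a lens space $L(u,w)$. For $u\le2$ the manifold is $S^2\times S^1$, $S^3$ or $\mathbb{RP}^3$. These have the spines $S^2\vee S^1$, a point and $\mathbb{RP}^2$, so their complexity is zero. For $u\ge3$ and $0<w<u$, take a Heegaard torus with meridians $\phi$ and $ud+w\phi$, and triangulate it with the edges $d$, $d+\phi$, $2d+\phi$. The first solid torus has weights $1,1,2$, so it is a pillow. The second is what remains of $V(u,w)$ after the first flip in the proof of Lemma~\ref{solid}. By Lemma~\ref{dual},
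$$c(L(u,w))\le S(u,w)-3.$$
The three bounds in (a) now follow from $S(b,1)=b$, from $S(bp+q,p)=b+S(p,q)$, and from $S(q,p\bmod q)=S(p,q)-\lfloor p/q\rfloor$.
\end{proof}

In case (b) the manifold with $b=0$ is $\mathbb{RP}^2\times S^1$, and the one with $b=1$ satisfies \eqref{nonor}. So Theorem~\ref{closed} contains Theorem~B.

\end{document}
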